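# The Capacity of Slow Fluid Antenna Multiple Access Is Logarithmic in the Number of Ports

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fluid antenna lets a receiver choose one of $N$ ports on a line of $W$ wavelengths. This choice has been proposed as a way to serve many users on one channel with no channel knowledge at the base station, an approach known as slow fluid antenna multiple access (FAMA). Its capacity over all codes has remained unknown. This paper determines the order of growth of that capacity. With $K$ users, $M$ base station antennas and Jakes correlation between all ports, the sum outage capacity at any fixed signal-to-noise ratio (SNR) is of order $r\ln(1+r^{-1}\ln N_{\rm e})$, where $r=\min\{K,M\}$ and $N_{\rm e}=\min\{N,1+W\}$. Selecting the strongest port attains this order. We also prove that at every SNR $P$ the capacity is $O(\ln N\cdot\ln(1+P))$, whatever $K$ and $M$ are. That bound rests on a dimension-free theorem showing that $O(\ln N)$ fixed antennas can imitate any rule for selecting among $N$ ports.

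**Index Terms:** Broadcast channel, fluid antennas, multiple access, outage capacity, selection combining.

## I. Introduction

Serving several users on one channel is among the main achievements of multiple antenna communications, but it depends on feedback. A base station that knows its channels can send as many streams as it has antennas [1]. Without that knowledge, statistically identical single-antenna users do no better together than one of them alone [2].

Wong, Shojaeifard, Tong and Zhang [3] proposed the *fluid antenna system* (FAS), in which one antenna moves to the strongest of many correlated ports. They analyzed a single link by conditioning on a reference port, and asked how many ports it takes to outperform a combiner with $L$ fixed antennas. Later work observed that each user can choose a port that favours its own signal. The users then cease to be statistically identical, and no feedback is needed. This is FAMA [4], and its slow form keeps the chosen port while the channel stays constant [5], [6].

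The analyses in [4], [5] fix the signalling and treat interference as noise. They leave open whether joint encoding, rate splitting or interference alignment could do far better. The only general converse we know of gives every user all its ports at once [7]. It yields a bound of order $N\ln(1+P)$, whereas opportunistic selection is known to give gains logarithmic in the number of candidates [8]. The aligned image sets method [9] does not close this exponential gap, since it needs fresh channel uncertainty at each symbol and its error terms grow with $K$.

This paper closes the gap. For achievability, each user simply takes its strongest port, as in [3]. For the converse, we regard $L$ fixed antennas as a *virtual* FAS whose ports are the unit-norm combining vectors. Conditioning on a reference port shows that this virtual FAS reaches every channel set of probability at least $e^{-cL}$, with high probability. One receiver with $O(\ln N)$ antennas can therefore stand in for all the users together.

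Our contributions are as follows.

- We prove the above property of the virtual FAS, with constants independent of the dimension of the channel.
- We derive two upper bounds that hold for all codes and all selection rules. One is logarithmic in both $N$ and the SNR. The other has the right dependence on $K$ and $M$.
- We show that strongest-port selection is order-optimal at every fixed SNR. The exact leading constant is found only in two limiting regimes.

The result closest to the first item is that of Klartag and Regev [10]. They show that a random subspace sees the correct measure of a set of measure $p$ once its dimension is of order $\ln^2(1/p)$. We need only an intersection, and obtain it in dimension of order $\ln(1/p)$. The harmonic estimate in our proof follows their approach. Exponential bounds of this type go back to Frankl and Rödl [11], and reverse hypercontractivity has been applied to their problem in [12]. Our converses also use the receiver cooperation of Sato [13] and the blowing-up method [14].

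Section II describes the model and Section III states the results. Section IV evaluates the bounds, and Section V concludes. Longer proofs are in the appendices. Rates are in nats.

## II. System Model

### A. Physical Model

A base station with $M$ antennas serves $K$ users. Each user has $N\ge2$ ports, spaced $\Delta=W/(N-1)$ wavelengths apart. The channel to port $i$ of user $k$ is a row vector $h_k(i)\in\mathbb C^{M}$, constant over a codeword $X\in\mathbb C^{M\times n}$.

User $k$ knows all its channels, chooses a port $i_k$ as an arbitrary function of them, and receives
$$y_k=h_k(i_k)X+z_k, \tag{1}$$
where $z_k$ is white complex Gaussian noise of unit variance. The base station knows only the channel statistics.

### B. Spatial Correlation Model

The channels of each user are jointly circularly symmetric Gaussian, with
$$\mathrm E[h_k(i)^*h_k(l)]=J_0\big(2\pi(i-l)\Delta\big)I_M, \tag{2}$$
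where $J_0$ is the Bessel function of order zero. The parameterization in [3] imposes this correlation only between each port and the first. Here it holds for every pair.

### C. Codes and Outage Capacity

The messages $V_1,\dots,V_K$ are independent, and $V_k$ is uniform on $e^{nR_k}$ values. The codeword may be any random function of all the messages with $\mathrm E\|X\|_F^2\le nP$. This includes interference channels with total power $P$.

Fix $\varepsilon\in(0,1)$. A code is *reliable* if every user's error probability, averaged over the fading, is at most $\varepsilon$. The sum outage capacity $C_\varepsilon$ is the supremum of the sum rates that reliable codes reach for arbitrarily large $n$. We write
$$r=\min\{K,M\},\qquad \theta=1-\sqrt\varepsilon,$$
$$N_{\rm e}=\min\{N,1+W\},\qquad N_*=\min\{N,\,1+2\pi W\sqrt{1+P}\}. \tag{3}$$
Note that $N_{\rm e}\le N_*\le2\pi\sqrt{1+P}\,N_{\rm e}$.

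## III. Main Results

### A. The Virtual FAS and the Capacity Bounds

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, and let $G_1,\dots,G_L$ be independent with law $\gamma$. For a unit vector $u\in\mathbb R^L$, define the virtual port
$$G_u=u_1G_1+\dots+u_LG_L.$$
Every virtual port has law $\gamma$, and ports $u,u'$ have correlation $\langle u,u'\rangle$.

**Theorem 1.** Let $A\subset\mathbb R^d$ be closed, with $\gamma(A)=p$. Let $q$ be the probability that no virtual port lies in $A$. Then, for every $d$,
$$pq\le e^{-(L-5)/44}. \tag{4}$$

*Proof:* See Appendix A. $\square$

As a check, take the half-space $A=\{x:x_1\ge\sqrt L\}$. Then $p=e^{-(1+o(1))L/2}$, and $q$ is the probability that a $\chi^2_L$ variable is below $L$, which tends to $1/2$. Only the constant in the exponent of (4) can therefore be improved.

**Corollary 1.** Consider $N$ ports with laws $\mathcal{CN}(0,I_M)$ and arbitrary dependence, and a closed set that contains at least one of their channels with probability at least $\theta$. Let $\beta\in(0,1)$ and $L\ge5+44\ln\frac{N}{\theta\beta}$. With probability at least $1-\beta$, some unit-norm combiner of $L$ independent antennas has its effective channel in that set.

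*Proof:* The union bound gives $p\ge\theta/N$. Apply (4). $\square$

Combining with a unit vector does not amplify noise. This leads to our first converse.

**Theorem 2.** For all $K,M,N,W,P$ and every $\beta\in(0,1)$,
$$C_\varepsilon\le\frac{3\ln(1+P)}{\theta(1-\beta)}\left(6+44\ln\frac{N_*}{\theta\beta}\right). \tag{5}$$

*Proof:* See Appendices B and C. $\square$

The next bound is stronger at low and moderate SNR, and it accounts for the numbers of users and antennas.

**Theorem 3.** For $\beta\in(0,1)$, let $s=\big(\sqrt{\ln(N_*/\theta)}+\sqrt{\ln(1/\beta)}\big)^2$. Then
$$C_\varepsilon\le\frac1{\theta(1-\beta)}\left[\frac3\beta\ln(1+P)+r\ln\left(1+\frac{sP}{(1-\beta)r}\right)\right]. \tag{6}$$

*Proof:* See Appendices B and D. $\square$

With $N$ in place of $N_*$, both bounds hold for any dependence between Rayleigh ports, including the model of [3]. For the lower bound we use the selection rule of [3] unchanged.

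**Theorem 4.** Let $\tau$ be the $\frac\varepsilon2$-quantile of the largest port power from one transmit antenna, and let $\kappa=1+\sqrt{2/(\varepsilon r)}$. With strongest-port selection, $r$ users can each reliably receive any rate below
$$\ln\left(1+\frac{P\tau}{r(1+\kappa P)}\right). \tag{7}$$
Moreover, $\tau\ge(1-o(1))\ln N_{\rm e}$ as $N_{\rm e}\to\infty$.

*Proof:* See Appendix E. $\square$

The logarithmic gain in Theorem 4 is of the kind found in [8]. The new point is that no other scheme improves on its order.

### B. Physical Insights

**Theorem 5.** Fix $P>0$ and $\varepsilon$. As $N_{\rm e}\to\infty$, uniformly in $K$ and $M$,
$$(1-o(1))\,r\ln\left(1+\frac{P}{1+P}\frac{\ln N_{\rm e}}r\right)\le C_\varepsilon\le\frac{1+o(1)}{\theta}\,r\ln\left(1+P\frac{\ln N_{\rm e}}r\right). \tag{8}$$
In particular, $C_\varepsilon=\Theta\big(r\ln(1+r^{-1}\ln N_{\rm e})\big)$.

*Proof:* We repeatedly use $\ln(1+cx)\le c\ln(1+x)$ for $c\ge1$.

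For fixed $\beta$, we have $s=(1+o(1))\ln N_{\rm e}$. The second term in (6) is at least its value at $r=1$, which tends to infinity, so the first term is negligible. Letting $\beta\to0$ gives the upper bound.

For the lower bound, use Theorem 4. If $r\ge\sqrt{\ln N_{\rm e}}$, then $\kappa\to1$. Otherwise $\kappa$ is bounded and $\tau/r\to\infty$, so constant factors inside the logarithm are negligible.

The two expressions in (8) differ by a factor of at most $(1+o(1))(1+P)/\theta$, which gives the last claim. $\square$

Hence $C_\varepsilon=\Theta(\ln N_{\rm e})$ once $r\ge\ln N_{\rm e}$. Further users or transmit antennas do not change this order, and neither do ports packed more densely than one per wavelength. As $\varepsilon\to0$, the two sides of (8) have the same leading term when $r=o(\ln N_{\rm e})$, and also in the limit $P\to0$.

When each user brings its own power, the total SNR grows with $K$, and Theorem 2 is the bound that matters.

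**Corollary 2.** Let $M=K$ and $P=KP_0$, and suppose every user must reliably receive a fixed rate $R_0>0$. There are constants $c,c'>0$, depending only on $P_0,R_0,\varepsilon$, such that for large $K$ the condition
$$\min\{N,W\}\ge e^{cK/\ln K}$$
is necessary, and $\min\{N,W\}\ge e^{c'K}$ is sufficient.

*Proof:* Theorem 2 with $\beta=1/2$ shows that $\ln N_*$ is at least a constant times $K/\ln K$. Necessity follows since $N_*\le N$ and $\ln N_*\le\ln(1+W)+O(\ln K)$. For sufficiency, (7) exceeds $R_0$ once $\tau$ is a large enough multiple of $K$. $\square$

It is essential that the port is held for the whole codeword. Switching among $N=M$ ports within a codeword gives $NK/(N+K-1)$ degrees of freedom by blind interference alignment [15]. This approaches $N$ for large $K$, whereas (5) allows only $O(\ln N)$.

## IV. Numerical Results

The table evaluates the bounds on $C_\varepsilon/\ln N_{\rm e}$ in the limit $N_{\rm e}\to\infty$ with $r/\ln N_{\rm e}\to\infty$, followed by $\varepsilon\to0$. The entries come directly from the formulas.

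| SNR | Lower bound, $P/(1+P)$ | Theorem 3, $P$ | Theorem 2, $132\ln(1+P)$ |
|---|---|---|---|
| $-10$ dB | 0.091 | 0.1 | 12.6 |
| 0 dB | 0.5 | 1 | 91.5 |
| 10 dB | 0.909 | 10 | 317 |
| 30 dB | 0.999 | $10^3$ | 912 |
| 60 dB | 1.000 | $10^6$ | 1824 |

Strongest-port selection is within 10% of capacity at $-10$ dB and within a factor of two at 0 dB. Theorem 2 becomes the better converse near 30 dB. Its constant has not been optimized, so its value lies in the growth rate that it establishes.

## V. Conclusion

At every fixed SNR, we have determined the order of the sum outage capacity of slow FAMA in the numbers of ports, users and antennas and in the aperture. The capacity is at most logarithmic in the number of ports, and choosing the strongest port is order-optimal. The converse applies to every code and selection rule.

Two questions remain open. One is the exact constant in (8) at general SNR. The other is whether the product $\ln N\cdot\ln(1+P)$ in (5) can be replaced by a sum when $N$ and $P$ grow together.

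## Appendices

### A. Derivation of the Bound (4)

The claim is trivial if $L\le5$ or $pq=0$. Otherwise put $j=\lfloor(L-2)/4\rfloor\ge\max\{1,(L-5)/4\}$. Discarding vectors can only increase $q$, so it suffices to prove $pq\le e^{-j/11}$ when $L=4j+2$.

Let $\mathcal B$ be the event that no virtual port lies in $A$. It is open, and invariant under orthogonal mixing of $G_1,\dots,G_L$. Condition on the reference port by setting
$$\psi(x)=\Pr\big((x,G_2,\dots,G_L)\in\mathcal B\big).$$
Then $0\le\psi\le1$, $\int\psi\,d\gamma=q$, and $\psi=0$ on $A$.

Norms and inner products below are those of $L^2(\gamma)$ unless marked. Write $\psi=\sum_k\psi_k$ for the Hermite expansion by degree, and let $\mathcal N$ multiply the component of degree $k$ by $k$. We use the following standard facts [16].

- If $G,G'$ are standard Gaussian with correlation $\rho$, then $\mathrm E[f(G)g(G')]=\sum_k\rho^k\langle f_k,g_k\rangle$.
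- The domain of $\mathcal N$ is the Gaussian Sobolev space $W^{2,2}(\gamma)$, on which $\mathcal Nf=-\sum_i\partial_i^2f+x\cdot\nabla f$.

We first show that $\psi$ is smooth. Let $u$ be uniform on the unit sphere, and put $w_k=\mathrm E[u_1^k]$. For a polynomial $\phi$, the invariance of $\mathcal B$ gives
$$\langle\psi,\phi\rangle=\mathrm E\big[1_{\mathcal B}\,\mathrm E_u\phi(G_u)\big].$$
By the first fact, $\mathrm E[(\mathrm E_u\phi(G_u))^2]=\sum_kw_k\|\phi_k\|^2$. The Cauchy–Schwarz inequality therefore yields
$$\langle\psi,\phi\rangle^2\le q\sum_kw_k\|\phi_k\|^2.$$
Taking $\phi=\sum_{k\le m}k^{2j}\psi_k$ and letting $m\to\infty$, we get
$$\|\mathcal N^j\psi\|^2\le q\sup_kk^{2j}w_k. \tag{9}$$

Put $v=1-u_1^2$, which has the law $\mathrm{Beta}(2j+\frac12,\frac12)$. We have $|u_1|^k\le e^{-kv/2}$ and $k^{2j}e^{-kv/2}\le(4j/(ev))^{2j}$. Also,
$$\mathrm E[v^{-2j}]=4^{2j}\Big/\binom{4j}{2j}\le2\sqrt{2j}.$$
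Substituting these into (9) and using $(j!)^2\ge2\pi j(j/e)^{2j}$ gives
$$\|\mathcal N^j\psi\|\le\sqrt q\,4^j\,j!. \tag{10}$$

Next we show that $\psi$ vanishes to high order on $A$. The weak gradient of a Sobolev function is zero almost everywhere on the zero set of that function [17, Lemma 7.7]. Applying this to $f$ and then to its first derivatives shows that, if $f\in W^{2,2}(\gamma)$ vanishes almost everywhere on $A$, so does $\mathcal Nf$. By (10) and induction,
$$\langle1_A,\mathcal N^i\psi\rangle=0,\qquad 0\le i<j.$$
For $x\ge0$ we have $|e^{-x}-\sum_{i<j}(-x)^i/i!|\le x^j/j!$. Applying this in each Hermite degree gives, for $t>0$,
$$\langle1_A,e^{-t\mathcal N}\psi\rangle\le\sqrt p\,\frac{t^j}{j!}\|\mathcal N^j\psi\|\le\sqrt{pq}\,(4t)^j. \tag{11}$$

Finally, we bound the same quantity from below. It equals $\mathrm E[1_A(G)\psi(G')]$ at correlation $\rho=e^{-t}$. Borell's reverse hypercontractive inequality [18], in its two-function form [19], states that for nonnegative $f,g$ and $0<\rho<1$,
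$$\mathrm E[f(G)g(G')]\ge\|f\|_{L^{1-\rho}(\gamma)}\|g\|_{L^{1-\rho}(\gamma)}.$$
Since $\psi^{1-\rho}\ge\psi$, it follows that
$$\langle1_A,e^{-t\mathcal N}\psi\rangle\ge(pq)^{1/(1-e^{-t})}. \tag{12}$$
Take $t=1/(4e)$, for which $1/(1-e^{-t})-\frac12<11$. Comparing (11) with (12) gives $(pq)^{11}\le e^{-j}$. $\square$

### B. Good Channels and Cells

Fix a reliable code. For a fixed row vector $h$, let $e_k(h)$ be the least error probability in estimating $V_k$ from $hX+z$. This is continuous in $h$, because the joint law of $(V_k,hX+z)$ is continuous in total variation. Call $h$ *good for $k$* if $e_k(h)\le\sqrt\varepsilon$.

The channels are independent of the messages, the codeword and the noise. Hence the error probability of user $k$ is at least $\mathrm E[\min_ie_k(h_k(i))]$. By Markov's inequality, one of its ports is good with probability at least $\theta$.

Put
$$\delta=\frac1{2\pi\sqrt{1+P}},\qquad b=1+\lfloor\delta/\Delta\rfloor.$$
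Divide the ports into *cells* of $b$ consecutive ports, extending the line with fictitious ports to fill the last cell. The number of cells is $1+\lfloor(N-1)/b\rfloor\le N_*$. For arbitrarily dependent ports, take $b=1$ instead.

All cells have the same law. We may represent it as $(f_1(G),\dots,f_b(G))$, where $G$ is standard Gaussian in some $\mathbb R^d$ and each $f_i$ is real-linear. The set
$$A_k=\{g\in\mathbb R^d:\ f_i(g)\text{ is good for }k\text{ for some }i\}$$
is closed, and a union bound over the cells gives
$$\gamma(A_k)\ge\theta/N_*. \tag{13}$$

For $a\ge1$, let $Y_a(g)$ consist of the rows
$$\sqrt{2a}\,f_1(g)X+z_1,\qquad \sqrt{2a(b-1)}\,\big(f_i(g)-f_{i-1}(g)\big)X+z_i\quad(2\le i\le b),$$
with independent unit white Gaussian noises.

**Lemma 1.** From $Y_a(g)$ one can form any $f_i(g)X$ in white Gaussian noise of variance at most $1/a$. Moreover,
$$I(X;Y_a(G)\mid G)\le3an\ln(1+P).$$

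*Proof:* Rescale and add the first $i$ rows. The first contributes noise variance $1/(2a)$, and the others together contribute at most $1/(2a)$.

Since $J_0(x)\ge1-x^2/4$, the entries of $f_i(G)-f_{i-1}(G)$ have variance at most $2\pi^2\Delta^2$. Entries for different transmit antennas are independent. So the first row has mean signal power at most $2aP$, and the other rows together have at most
$$4\pi^2a(b-1)^2\Delta^2P\le\frac{aP}{1+P}.$$
The Gaussian entropy bound and Jensen's inequality limit the information per symbol to
$$\ln(1+2aP)+\frac{aP}{1+P}\le3a\ln(1+P).\qquad\square$$

**Lemma 2.** Suppose a receiver has a random state independent of $(V_1,\dots,V_K,X)$. In each state it observes an output $Y$ of a channel with input $X$, and $I(X;Y)$ is at most a function of the state with mean at most $nB$.

Suppose also that, for each $k$, on a set of states of probability at least $1-\beta$, it can form $hX$ with $h$ good for $k$, in white Gaussian noise of variance at most one. Then
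$$\theta(1-\beta)\sum_kR_k\le B+\frac{K\ln2}n.$$

*Proof:* Fix a state. For each user $k$ covered in that state, the receiver can add noise to reach unit variance and decode $V_k$ with error at most $\sqrt\varepsilon$. Fano's inequality gives $I(V_k;Y)\ge\theta nR_k-\ln2$. The messages are independent, so $\sum_kI(V_k;Y)\le I(X;Y)$. Sum over the covered users and average over the state. $\square$

### C. Derivation of the Bound (5)

Let $L=\lceil5+44\ln(N_*/(\theta\beta))\rceil$. Consider a receiver with state $(G_1,\dots,G_L)$ that observes $Y_1(G_1),\dots,Y_1(G_L)$ with independent noises. By Lemma 1, we may take $B=3L\ln(1+P)$.

Fix $k$. By (13) and Theorem 1, with probability at least $1-\beta$ there is a unit vector $u$ with $G_u\in A_k$. This vector depends only on the state and on $k$. By linearity, $\sum_lu_lY_1(G_l)$ is a copy of $Y_1(G_u)$, again with unit noise. Lemma 1 then supplies a channel that is good for $k$.

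Apply Lemma 2 and let $n\to\infty$. $\square$

### D. Derivation of the Bound (6)

Gaussian concentration [20] states that, for $t\ge0$,
$$\Pr\Big(\mathrm{dist}(G,A)>\sqrt{2\ln(1/\gamma(A))}+t\Big)\le e^{-t^2/2}.$$
Take $t=\sqrt{2\ln(1/\beta)}$. By (13), with probability at least $1-\beta$ there is $g_k\in A_k$ with $\|g_k-G\|^2\le2s$.

For each such $k$, choose an index $i$ for which $f_i(g_k)$ is good, and put $c_k=f_i(g_k-G)$. Since $f_i(G)$ has law $\mathcal{CN}(0,I_M)$, the map $f_i$ has operator norm $1/\sqrt2$. Thus $\|c_k\|^2\le s$.

Let $\Pi$ have orthonormal rows spanning these vectors $c_k$. It has at most $r$ rows. Consider a receiver with state $G$ that observes
$$Y_{1/\beta}(G)\qquad\text{and}\qquad\sqrt{\frac s{1-\beta}}\,\Pi X+Z,$$
where $Z$ is independent unit noise.

The first observation yields $f_i(G)X$ with noise variance at most $\beta$. The second yields $c_kX$ with noise variance at most $1-\beta$. Their sum is $f_i(g_k)X$ with noise variance at most one.

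In every state, $\Pi X$ has total power at most $P$ per symbol. The second observation therefore carries at most $r\ln(1+sP/((1-\beta)r))$ nats per symbol. By Lemma 1, the first carries at most $(3/\beta)\ln(1+P)$ on average. Lemma 2 gives (6) as $n\to\infty$. $\square$

### E. Rates of Strongest-Port Selection

For $k\le r$, antenna $k$ sends an independent Gaussian codeword of power $P/r$ to user $k$. That user chooses the port with the largest gain from antenna $k$.

This choice is independent of the channels from the other antennas. The sum $S$ of the $r-1$ interfering power gains therefore has mean and variance $r-1$. Chebyshev's inequality gives $\Pr(S>\kappa r)<\varepsilon/2$. So outside an event of probability strictly below $\varepsilon$, the signal-to-interference-plus-noise ratio is at least $P\tau/(r(1+\kappa P))$.

At any rate below (7), random coding makes the sum over users of the error probabilities outside these events tend to zero. An arbitrarily small reduction in codebook power enforces the power constraint with probability tending to one. A reliable deterministic code thus exists for all large $n$.

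It remains to estimate $\tau$. Put $D=\ln N_{\rm e}$ and keep every $\lceil D/\Delta\rceil$-th port. This leaves
$$\nu\ge\frac{N_{\rm e}-1}{1+D}$$
ports, with pairwise correlations at most $\mu=\sup_{x\ge2\pi D}|J_0(x)|$. As $N_{\rm e}\to\infty$, we have $\mu\to0$ and $\ln\nu\ge(1-o(1))\ln N_{\rm e}$.

Multiply the real parts of these port gains by $\sqrt2$. Slepian's inequality [21] says that lowering the correlations of unit-variance Gaussian variables increases their maximum stochastically. The maximum therefore dominates
$$\sqrt\mu\,\xi_0+\sqrt{1-\mu}\max_{1\le i\le\nu}\xi_i,$$
where the $\xi_i$ are independent standard normal variables. This is a common-factor model of the form used in [3], and its value is $(1+o(1))\sqrt{2\ln\nu}$ in probability.

The largest port power is thus at least $(1-o(1))\ln N_{\rm e}$ with probability tending to one, which proves the estimate of $\tau$. $\square$
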